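\documentclass[11pt]{amsart}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\begin{document}

\title[Bridge positions of $2$-cable links]
{Bridge positions of $2$-cable links via handle cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J. H. Lee proved that if all non-minimal bridge positions of a knot are perturbed, then
the same is true of its $(2,2q)$-cable links.
We give a short, self-contained proof, based on a single minimization and a cancellation of handles.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A {\em bridge position} of a link in $S^3$, a notion going back to Schubert \cite{Schubert},
is a splitting of the link by a sphere into two trivial tangles.
Adding a small zigzag across the sphere raises the number of bridges by one, and
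the positions that arise in this way are called {\em perturbed}.
Non-minimal bridge positions are always perturbed for the unknot \cite{Otal1},
for $2$-bridge knots \cite{Otal2} and for torus knots \cite{Ozawa},
but not for all knots \cite{Ozawa-Takao}, \cite{JKOT}.
Zupan \cite{Zupan} proved that this property passes from a knot to its cable knots,
provided that the exterior of the knot has no essential meridional planar surface.
For $2$-cable links, Lee showed that no such condition is needed.

\begin{theorem}[Lee \cite{Lee}]\label{thm1}
Let $L$ be a $(2,2q)$-cable link of a knot $K \subset S^3$.
If all non-minimal bridge positions of $K$ are perturbed, then so are all non-minimal bridge positions of $L$.
\end{theorem}

The purpose of this paper is to give a simpler proof.
As in \cite{Lee}, the aim is to find an annulus bounded by $L$ that the bridge sphere cuts into rectangles, and
then to transfer a cancelling pair of disks from one component of $L$ to the whole link.
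Lee starts from Hayashi and Shimokawa's classification of
t-incompressible, t-$\partial$-incompressible surfaces \cite{Hayashi-Shimokawa}.
He removes the circles in which the annulus meets the sphere by
reordering a sequence of t-$\partial$-compressions, after \cite{Doll} and \cite{Hayashi-Shimokawa},
which requires keeping track of a changing, and at times immersed, family of dual disks.
A second sequence of t-$\partial$-compressions, supported by two further lemmas, produces the rectangles.

Here these steps are replaced by one move, Lemma \ref{lem1}.
It changes the annulus as a boundary compression would, but the disk that guides it is allowed to cross the annulus.
We can therefore work with an arc that is outermost only among the arcs ending on one chosen piece of the annulus, and
no sequence of compressions has to be followed.
The same argument covers the unlink, for which \cite{Lee} appeals to \cite{Bachman-Schleimer} and \cite{Otal1}.
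No earlier result on bridge positions is assumed.

Lemma \ref{lem1} is an edge slide written in terms of handles.
The idea of sliding at a vertex without loops, found by an innermost loop argument, is taken from
Scharlemann and Thompson's proof of Haken's lemma \cite{Scharlemann-Thompson},
which builds on work of Johannson and Otal; see also \cite[Theorem 3.4]{Scharlemann}.
The gluing of a quadrilateral to an outermost disk in Claim \ref{claim5} is taken from \cite{Lee}, and
Section \ref{sec5} is a version of the last step of that paper.
(Our comparisons refer to the arXiv version of \cite{Lee}.)

\section{Bridge position and handle cancellation}\label{sec2}

Let $S^3 = B_1 \cup_S B_2$ be a splitting into two $3$-balls, and let $L$ be a link transverse to the sphere $S$.
A {\em bridge disk} for an arc $r$ of $L \cap B_i$ is a disk $D \subset B_i$ with $D \cap L = r$
whose boundary is the union of $r$ and the arc $D \cap S$.
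The link is in {\em $n$-bridge position} if each $L \cap B_i$ consists of $n$ arcs, the {\em bridges},
which have pairwise disjoint bridge disks.
The union of such disks is a {\em complete bridge disk system} in $B_i$.
The position is {\em minimal} if $n$ takes its least possible value $b(L)$.
It is {\em perturbed} if it has a {\em cancelling pair}, that is,
bridge disks $D \subset B_1$ and $E \subset B_2$ whose intersection is one point of $L$.

A {\em $(2,2q)$-cable link} of $K$ is a pair of parallel curves $L = K_1 \cup K_2$
on the boundary of a tubular neighborhood of $K$, each running once longitudinally and $q$ times meridionally.
Thus $L$ bounds an annulus, and each $K_i$ is isotopic to $K$.
A bridge position of $L$ restricts to one of each component, so $b(L) \ge 2b(K)$.

We use two standard facts about compressing disks.
First, if an annulus in $S^3$ has a compressing disk, then its boundary is the unlink,
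since compression yields two disjoint disks.
Second, by the loop theorem, a properly embedded surface without closed components in a $3$-ball
either is a union of disks or has a compressing disk.

\begin{lemma}\label{lem1}
Let $\Delta \subset B_1 - L$ be a disk bounded by a properly embedded arc $\alpha$ of $B_1$ and the arc $\beta = \Delta \cap S$.
Let $C \subset B_2 - L$ be a properly embedded disk whose boundary meets $\beta$ exactly once,
transversely and at an interior point.
Let $H_\alpha \subset B_1$ and $H_C \subset B_2$ be thin regular neighborhoods of $\alpha$ and $C$.
Then an isotopy of $S^3$ fixing $L$ takes
\[
B' = \overline{B_2 - H_C} \cup H_\alpha
\]
to $B_2$.
\end{lemma}

\begin{proof}
The solid torus $V = B_2 \cup H_\alpha = B' \cup H_C$ is obtained from $B_2$ by attaching the $1$-handle $H_\alpha$, and
also from $B'$ by attaching the $1$-handle $H_C$.
Thicken the part of $\Delta$ outside $V$ to a $2$-handle $H$ attached to $V$.
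Its attaching circle runs exactly once over each of the two $1$-handles.
Hence $H_\alpha \cup H$ is a ball meeting $B_2$ in a disk, and $H_C \cup H$ is a ball meeting $B'$ in a disk.
These balls miss $L$.
Pushing across them, we can isotope each of $B_2$ and $B'$ to $V \cup H$ while fixing $L$.
\end{proof}

\section{Proof of Theorem \ref{thm1}: A minimal spanning surface}\label{sec3}

Suppose, for a contradiction, that $L = K_1 \cup K_2$ is in a non-minimal bridge position that is not perturbed.

If $L$ is not the unlink, a {\em spanning surface} will mean any annulus bounded by $L$.
If $L$ is the unlink, non-minimality lets us number the components so that $K_1$ has at least two bridges in each ball, and
a {\em spanning surface} will mean any disk bounded by $K_1$ and disjoint from $K_2$.
In both cases, spanning surfaces exist and have no compressing disks.

Let $F$ be a spanning surface transverse to $S$, and call the components of $F \cap B_2$ its {\em pieces}.
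We say that $F$ is {\em good} if every piece is a disk containing at most one bridge of each component of $L$.
A piece is then a {\em cap}, a bridge disk or a {\em rectangle},
according as it contains zero, one or two bridges.
Caps and bridge disks are the {\em small} pieces.

Good surfaces exist.
Indeed, $B_2$ is a regular neighborhood of a tree that meets $L$ exactly in its leaves, one on each bridge.
Put a spanning surface in general position with respect to this tree.
A thin neighborhood of the tree meets the surface in a half-disk at each leaf on its boundary and
a disk at each other intersection point.
Now expand this neighborhood to $B_2$ by an isotopy preserving $L$.

Let $F$ be good, put $X = F \cap B_1$, and let $\mathcal{R}$ be a complete bridge disk system for $L$ in $B_1$.
After turning the disks of $\mathcal{R}$ about their bridges and applying general position,
$\mathcal{R} \cap F$ consists of bridges together with a compact $1$-manifold $G$ of transverse intersection,
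disjoint from $L$.
Among all such pairs $(F, \mathcal{R})$, fix one for which the pair of numbers of components
\[
(\, |F \cap B_2|, \ |G| \,)
\]
is lexicographically least.
We shall show that $F$ has no small piece.

\begin{claim}\label{claim1}
$G$ cuts $X$ into disks.
It contains no circle, and no arc of $G$ cuts off from $X$ a disk disjoint from $L$.
\end{claim}

\begin{proof}
Remove a thin open neighborhood of $\mathcal{R}$ from $B_1$.
The result is a ball $Y$ disjoint from $L$, and $F \cap Y$ is a copy of $X$ cut along $G$.
If $F \cap Y$ is not a union of disks, it has a compressing disk $\delta \subset Y$.
Then $\partial \delta$ bounds a disk $\delta'$ in the interior of $F$.
Since $\delta'$ does not lie in $Y$, it contains a cap or a component of $G$.
Replacing $\delta'$ by $\delta$ gives a good surface that contradicts minimality.
So $G$ cuts $X$ into disks.
A circle of $G$ would then bound a disk on both sides, and $F$ would be a sphere.

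If some arc of $G$ cuts off from $X$ a disk disjoint from $L$, take such a disk $\delta$ that is outermost.
The same arc cuts off from $\mathcal{R}$ a disk disjoint from $L$.
Replacing the latter by $\delta$ and pushing it off $F$ gives a complete bridge disk system with smaller $|G|$.
\end{proof}

\begin{claim}\label{claim2}
Every small piece contains an endpoint of $G$.
\end{claim}

\begin{proof}
Suppose that a small piece $v$ misses $G$.
If $v$ is a bridge disk and some bridge in $B_1$ has exactly one endpoint on $v$, then
the disk of $\mathcal{R}$ for that bridge forms a cancelling pair with $v$.
Otherwise $v$ is a cap, or a bridge disk for a component of $L$ in $1$-bridge position.
Then the circle of $\partial X$ containing $v \cap S$ misses $G$,
so by Claim \ref{claim1} it bounds a disk component of $X$.
Hence $F$ is a sphere, or a disk with boundary in $1$-bridge position, and neither is a spanning surface.
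\end{proof}

\section{Proof of Theorem \ref{thm1}: Ruling out small pieces}\label{sec4}

Each arc of $G$ cuts off from $\mathcal{R}$ a unique disk disjoint from $L$.
For every small piece $v$, choose among the arcs of $G$ {\em with an endpoint on $v$}
an arc $\alpha_v$ for which this disk $\Delta_v$ is minimal under inclusion.
Put $\beta_v = \Delta_v \cap S$.
The disk $\Delta_v$ may contain many arcs of $G$, but
\begin{itemize}
\item[($\ast$)] $\alpha_v$ is the only arc of $G$ in $\Delta_v$ that meets $v$.
In particular, the interior of $\beta_v$ misses $v$.
\end{itemize}

\begin{claim}\label{claim3}
If $\alpha_v$ joins $v$ to a different piece $w$, then some component of $L$ meets both $v$ and $w$.
\end{claim}

\begin{proof}
The frontier of a thin regular neighborhood of $v$ in $B_2$ consists of one or two properly embedded disks
disjoint from $F \cup L$.
By ($\ast$), the arc $\beta_v$ leaves this neighborhood once and does not return,
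so it crosses the boundary of one of these disks, say $C$, exactly once.
Apply Lemma \ref{lem1} to $\Delta_v$ and $C$.
As $C$ misses $F$, the surface $F \cap B'$ is just $F \cap B_2$ with a band along $\alpha_v$ added,
and the band merges $v$ and $w$ into one disk.
If no component of $L$ meets both $v$ and $w$, then
the isotopy taking $B'$ to $B_2$ takes $F$ to a good surface with fewer pieces.
\end{proof}

\begin{claim}\label{claim4}
No $\alpha_v$ has both endpoints on $v$, and there are no caps.
\end{claim}

\begin{proof}
Suppose that $\alpha_v$ has both endpoints on $v$, and join them by an arc $\gamma \subset v \cap S$.
Since $F$ is two-sided and $\Delta_v$ lies on one side of $F$ along $\alpha_v$,
the arc $\beta_v$ leaves $v \cap S$ on the same side at both ends.
So by ($\ast$), $\beta_v \cup \gamma$ bounds a disk $\Delta' \subset S$ with $\Delta' \cap v = \gamma$.
Let $A \subset F$ be the annulus formed by $v$ and a thin band along $\alpha_v$.
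The disk $\Delta_v \cup \Delta'$ meets $A$ exactly in $\alpha_v \cup \gamma$, and
it becomes a compressing disk for $A$ when $\Delta'$ is pushed slightly into $B_2$.
If $\alpha_v \cup \gamma$ were essential in $F$, then $F$ would be an annulus isotopic to $A$ and
would have a compressing disk too.

Therefore $\alpha_v \cup \gamma$ bounds a disk $Q_v$ in the interior of $F$.
This disk does not contain $v$ if $v$ is a bridge disk, and
if $v$ is a cap we arrange the same by choosing the appropriate one of the two arcs $\gamma$.
By Claim \ref{claim1}, $Q_v$ does not lie in $X$.
So its interior contains a piece $u$, necessarily a cap.
By Claim \ref{claim3}, $\alpha_u$ has both endpoints on $u$.
Since $u \cup \alpha_u$ misses $\partial Q_v$, the disk $Q_u$ lies in the interior of $Q_v$.
Taking $v$ with $Q_v$ innermost gives a contradiction.

Thus every $\alpha_v$ joins $v$ to a different piece, and by Claim \ref{claim3} every small piece meets $L$.
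\end{proof}

\begin{claim}\label{claim5}
Every piece is a rectangle.
\end{claim}

\begin{proof}
Otherwise some piece is a bridge disk, and we may assume that it meets $K_1$.
For each such piece $v$, the arc $\alpha_v$ joins $v$ to a different piece that also meets $K_1$.
As there are no caps, $X$ is a disk, an annulus, or a union of disks lying between consecutive rectangles.
In each case the endpoints of $\alpha_v$ are joined by an arc of $\partial X$ missing $K_2$, and
$\alpha_v$ cuts off from $X$ a disk $P$ missing $K_2$.
Choose $v$ and $P$ so that $P$ is minimal under inclusion, and write $\partial P = \alpha_v \cup \rho$ with $\rho \subset \partial X$.

The arc $\rho$ contains a bridge by Claim \ref{claim1}.
If it contained more, then the arc between two consecutive ones would be $u \cap S$
for a small piece $u$ meeting $K_1$, and $\alpha_u$ would cut off a smaller disk from $P$.
So $P$ is a quadrilateral.
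Its sides are $\alpha_v$, an arc $\sigma \subset v \cap S$, a bridge $r$, and
an arc $\sigma' \subset S$ in a piece different from $v$.

By Claim \ref{claim1}, every component of $G$ in $P$ is an arc from $\sigma$ to $\sigma'$, and hence meets $v$.
So ($\ast$) gives $P \cap \Delta_v = \alpha_v$, and $D = P \cup \Delta_v$ is a bridge disk for $r$.
We have $D \cap S = \sigma \cup \beta_v \cup \sigma'$, so $D \cap v = \sigma$, again by ($\ast$).
Push $D$ off $v$ along $\sigma$, to the side on which $\beta_v$ leaves, keeping the point $\sigma \cap L$ fixed.
Then $(D, v)$ is a cancelling pair, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm1}: Transferring a cancelling pair}\label{sec5}

A rectangle meets both components of $L$, so Claim \ref{claim5} is already a contradiction when $F$ is a disk.
Hence $F$ is an annulus, and $F \cap S$ consists of arcs joining $K_1$ to $K_2$.
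In particular, $K_1$ and $K_2$ are both in $k$-bridge position for the same $k$.
Since $2k > b(L) \ge 2b(K)$, we have $k > b(K) \ge 1$.
By the hypothesis on $K$, the bridge position of $K_1$ has a cancelling pair $(D, E)$.
It remains to move $K_2$ off $D \cup E$ by an isotopy of $S^3$ that preserves $S$ and fixes $K_1$.

Let $T$ be the boundary of a thin tubular neighborhood of $K_1$.
The sphere $S$ meets $T$ in $2k$ meridians, which divide $T$ into $2k \ge 4$ annuli.
Slide $K_2$ along $F$, preserving $S$, to the curve $F \cap T$, which crosses each of these meridians once.
The disks $D$ and $E$ meet $T$ in two disjoint arcs, spanning two adjacent annuli.
So there is a simple closed curve $\lambda \subset T$ that crosses each of the meridians once and misses $D \cup E$.
By twisting $\lambda$ in a third annulus, we give it the same slope as $K_2$.
Then an isotopy of $T$ preserving each of the meridians takes $K_2$ to $\lambda$, and
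it extends to an isotopy of $S^3$ that preserves $S$ and fixes $K_1$.

Now $(D, E)$ is a cancelling pair for $L$.
This contradiction proves Theorem \ref{thm1}. \qed

\begin{remark}
When $F$ is a disk, Sections \ref{sec3} and \ref{sec4} apply unchanged with $K_2 = \emptyset$.
They then prove Otal's theorem \cite{Otal1} that an $n$-bridge position of the unknot with $n \ge 2$ is perturbed.
\end{remark}

\end{document}
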